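\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thrm]{Example}

\numberwithin{thrm}{section}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{Negative dependence, supermodular orderings\\ and the Kahn--Kalai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract}
We prove the Kahn--Kalai theorem for all strongly Rayleigh measures, including determinantal measures and uniform spanning trees. Under thinning, the threshold of any increasing property is within a logarithmic factor of the first moment bound computed from the true inclusion probabilities. The main tool is a new ordering: the indicators that given patterns occur in a negatively dependent random set are jointly smaller, in the supermodular sense, than those of explicit events in a product space with exactly the same probabilities. This extends the convex ordering for sums of negatively dependent indicators to all polynomials with non-negative coefficients, and gives Janson inequalities with the exact mean. We apply these results to unions of random spanning trees and to the smallest eigenvalue gap of a random unitary matrix.
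\vspace{12pt}

\section{Introduction}\label{sec:intro}

Let $X$ be a random subset of $[n]=\{1,\ldots,n\}$ whose membership indicators are negatively dependent. Sums of these indicators are well understood. They are smaller in the convex order than their independent counterparts (Shao \cite{s00}). Daly \cite{d16} showed that a single size-bias inequality makes such a sum smaller than the Poisson variable with the same mean; see \cite{d26} for a binomial version. Since the means agree, these orderings control both tails.

Many counts in applications are not of this form. They count \emph{patterns}: the members of a given family of subsets of $[n]$ which are contained in $X$. For independent indicators there are two general tools for showing that some pattern occurs. One is Janson's inequality \cite{j90}. The other is the theorem of Park and Pham \cite{pp24}, conjectured by Kahn and Kalai \cite{kk07} and first proved in fractional form by Frankston et al.\ \cite{fknp21}.

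Neither tool can be transferred to $X$ by comparison with the independent set having the same marginals, since that comparison changes the probability of each pattern. A uniform spanning tree, for example, never contains a cycle, while the corresponding independent set of edges typically contains many. The concentration inequalities available under negative dependence \cite{pp14,gv18,ap21} have exponents governed by Lipschitz constants, which are often large for pattern counts.

We establish both tools under negative dependence. In Section \ref{sec:order} we construct a product space in which every pattern keeps its true probability, and show that it dominates $X$ in the supermodular order (Theorem \ref{thm:order}). Convex orderings and Janson inequalities follow. In Section \ref{sec:kk} we use this ordering to prove our main result, Theorem \ref{thm:kk}: there is an absolute constant $K$ such that, for every strongly Rayleigh measure and every family of patterns of size at most $\ell$, the threshold $p_c$ and the expectation threshold $q_c$ satisfy
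$$
q_c\leq p_c\leq Kq_c\log_2(2\ell)\,.
$$
No assumption is made on the strength or the range of the dependence.

We now fix notation and record the form of the Park--Pham theorem that we need. For $S\subseteq[n]$, let $I(S)$ be the indicator that $S\subseteq X$, and let
$$
\pi(S)=\PP(S\subseteq X)\,,\qquad \pi(i\,|\,A)=\frac{\pi(A\cup\{i\})}{\pi(A)}\quad(i\notin A)\,,
$$
where the ratio is taken to be zero if $\pi(A)=0$. We write $S_{<i}=S\cap[i-1]$. The thinning $T_pX$ is obtained by keeping each element of $X$ independently with probability $p$.

For a family $\FF$ of sets, $\up{\FF}$ is the collection of sets containing a member of $\FF$. A family $\GG$ \emph{covers} $\FF$ if $\FF\subseteq\up{\GG}$. The following is the theorem of \cite{pp24}, with the dependence on $\epsilon$ obtained by Bell \cite[Theorem 3]{b23}.

\begin{lmm}\label{lem:pp}
There is an absolute constant $K_0\geq1$ with the following property. Let $\Omega$ be a finite set, let $\FF$ be a family of subsets of $\Omega$ of size at most $\ell$, where $\ell\geq1$, and let $r\in(0,1]$ and $\epsilon\in(0,1/2]$. If $\PP(T_r\Omega\in\up{\FF})\leq1-\epsilon$, then $\FF$ has a cover $\GG$ with
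$$
\sum_{G\in\GG}\left(\frac{r}{K_0\log_2(\ell/\epsilon)}\right)^{|G|}\leq\frac12\,.
$$
\end{lmm}

\section{Negative dependence and supermodular orderings}\label{sec:order}

Our negative dependence assumption is that
\begin{equation}\label{eq:nd}
\EE\big[g(X\setminus\{i\})\,\big|\,A\cup\{i\}\subseteq X\big]\leq\EE\big[g(X\setminus\{i\})\,\big|\,A\subseteq X\big]
\end{equation}
for all increasing functions $g$, all $A\subseteq[n]$ and all $i\notin A$ with $\pi(A\cup\{i\})>0$. The case $A=\emptyset$ says that the membership indicators are negatively related, as in \cite{d16}. We ask that this persists when we condition on the presence of some elements. The assumption holds in each of the following settings.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $X$ is \emph{strongly Rayleigh}, meaning that $\EE\prod_{i\in X}z_i\neq0$ whenever all the $z_i$ have positive imaginary part. Borcea et al.\ \cite[Theorem 4.9]{bbl09} show that such an $X$ is negatively associated, and remains so after conditioning on any set of coordinates. The class is closed under products. It contains determinantal measures with Hermitian kernel, weighted uniform spanning trees, and independent indicators conditioned on their sum.
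\item More generally, $X$ is conditionally negatively associated in the sense of Pemantle \cite{p00}.
\item $X$ has the negative regression property \cite{dr98}: the conditional expectation of an increasing function of some coordinates, given the values of any disjoint set of coordinates, is decreasing in those values.
\end{enumerate}

We will use (\ref{eq:nd}) in the equivalent form
\begin{equation}\label{eq:nd2}
\EE\big[I(A\cup\{i\})\,g(X\setminus\{i\})\big]\leq\pi(i\,|\,A)\,\EE\big[I(A)\,g(X\setminus\{i\})\big]\,,
\end{equation}
which also holds, trivially, when $\pi(A\cup\{i\})=0$. Taking $g$ to be the indicator of containing $B$ gives
\begin{equation}\label{eq:mono}
\pi(i\,|\,B)\leq\pi(i\,|\,A)\qquad\text{whenever }A\subseteq B\text{ and }i\notin B\,.
\end{equation}

The comparison model is defined as follows. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$. For $S\subseteq[n]$ and $i\in S$, put
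\begin{equation}\label{eq:box}
q_i(S)=\pi(i\,|\,S_{<i})\,,\qquad J(S)=\prod_{i\in S}\mathbf{1}\{U_i\leq q_i(S)\}\,.
\end{equation}
Thus $J(S)$ depends only on the coordinates in $S$, and is decreasing in each of them. The threshold applied to $U_i$ varies with the pattern. The product of these thresholds telescopes, so that
$$
\EE J(S)=\prod_{i\in S}q_i(S)=\pi(S)=\EE I(S)\,.
$$

A function $\phi:\{0,1\}^m\to\mathbb{R}$ is \emph{supermodular} if, for each $j$, the increment $\phi(x+e_j)-\phi(x)$ is increasing on $\{x:x_j=0\}$. Here $e_j$ is the $j$th unit vector. We can now state our ordering result. Its proof is given in Section \ref{subsec:proof}, after some applications.

\begin{thrm}\label{thm:order}
Let $X$ satisfy (\ref{eq:nd}). For all $S_1,\ldots,S_m\subseteq[n]$ and all supermodular $\phi$,
$$
\EE\,\phi\big(I(S_1),\ldots,I(S_m)\big)\leq\EE\,\phi\big(J(S_1),\ldots,J(S_m)\big)\,.
$$
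\end{thrm}

Equality holds if the membership indicators are independent. The ground set may be ordered in any way before the theorem is applied.

\subsection{Applications to convex and stochastic orderings}

Recall that $V\leq_{cx}V'$ if $\EE f(V)\leq\EE f(V')$ for all convex $f$. A convex function of a non-negative linear combination is supermodular, so we have the following.

\begin{crllr}\label{cor:cx}
If $X$ satisfies (\ref{eq:nd}) and $w_S\geq0$ for each $S\subseteq[n]$, then
$$
\sum_Sw_SI(S)\leq_{cx}\sum_Sw_SJ(S)\,.
$$
\end{crllr}

In particular, any upper bound on an absolute central moment or on the Laplace transform of the right-hand side also holds for the left-hand side. The next consequence is the one used in Section \ref{sec:kk}.

\begin{crllr}\label{cor:hit}
Let $X$ satisfy (\ref{eq:nd}). For every family $\FF$ and every $p\in(0,1]$,
$$
\PP\big(T_pX\in\up{\FF}\big)\geq\PP\big(\text{some }S\in\FF\text{ has }U_i\leq p\,q_i(S)\text{ for all }i\in S\big)\,.
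$$
\end{crllr}
\begin{proof}
For $p=1$, apply Corollary \ref{cor:cx} to $\sum_{S\in\FF}I(S)$ and the convex function $w\mapsto(1-w)_+$.

For general $p$, write $T_pX=X\cap B$, where $B=T_p[n]$ is independent of all else. Given $B$, apply the case $p=1$ to those members of $\FF$ which are contained in $B$. Now let $U_i'=pU_i$ if $i\in B$, and $U_i'=p+(1-p)U_i$ otherwise. The $U_i'$ are independent and uniform. Almost surely, $U_i'\leq p\,q_i(S)$ if and only if $i\in B$ and $U_i\leq q_i(S)$.
\end{proof}

A random set of constant cardinality cannot dominate an independent set which is larger with positive probability. Domination may nevertheless hold on a given family of patterns.

\begin{crllr}\label{cor:perc}
Let $X$ satisfy (\ref{eq:nd}), and let $u\in[0,1]$ be such that $q_i(S)\geq u$ for all $S\in\FF$ and $i\in S$. Then $\PP(X\in\up{\FF})\geq\PP(T_u[n]\in\up{\FF})$.
\end{crllr}
\begin{proof}
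Realise $T_u[n]$ as $\{i:U_i\leq u\}$ and use Corollary \ref{cor:hit} with $p=1$.
\end{proof}

\subsection{Applications to lower tails}\label{subsec:janson}

Let $\FF$ be a non-empty family of non-empty sets $S$ with $\pi(S)>0$. Let $W=\sum_{S\in\FF}I(S)$ and $\lambda=\EE W$. For $S,S'\in\FF$, write $S\sim S'$ if $S\neq S'$ and $S\cap S'\neq\emptyset$. Summing over ordered pairs, put
\begin{equation}\label{eq:delta}
\delta=\sum_{S\sim S'}\EE\big[J(S)J(S')\big]=\sum_{S\sim S'}\frac{\pi(S)\,\pi(S')}{\prod_{i\in S\cap S'}\max\{q_i(S),q_i(S')\}}\,.
\end{equation}
For independent indicators, $\delta$ is the usual overlap term $\sum_{S\sim S'}\pi(S\cup S')$, and the following result is Janson's inequality \cite{j90} with its original constants.

\begin{crllr}\label{cor:janson}
Let $X$ satisfy (\ref{eq:nd}). For all $s\geq0$,
\begin{equation}\label{eq:laplace}
\EE e^{-sW}\leq\exp\left\{-\frac{\lambda^2}{\lambda+\delta}\left(1-e^{-s(\lambda+\delta)/\lambda}\right)\right\}\,.
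\end{equation}
Hence, for $t\geq0$,
$$
\PP(W=0)\leq\exp\left\{-\frac{\lambda^2}{\lambda+\delta}\right\}\,,\qquad\PP(W\leq\lambda-t)\leq\exp\left\{-\frac{t^2}{2(\lambda+\delta)}\right\}\,.
$$
\end{crllr}
\begin{proof}
Let $\widetilde W=\sum_{S\in\FF}J(S)$ and $\Psi(s)=\EE e^{-s\widetilde W}$. Corollary \ref{cor:cx} gives $\EE e^{-sW}\leq\Psi(s)$, and we bound $\Psi$ by Janson's argument. Write $\widetilde W=V_S+V_S'$, where $V_S$ is the sum over the patterns meeting $S$. Given $J(S)=1$, the $U_i$ remain independent and the law of $V_S'$ is unchanged. Both $V_S$ and $V_S'$ are decreasing in the $U_i$. The inequalities of Harris and Jensen therefore give
\begin{align*}
-\Psi'(s)&=\sum_S\pi(S)\,\EE\big[e^{-sV_S}e^{-sV_S'}\,\big|\,J(S)=1\big]\\
&\geq\Psi(s)\sum_S\pi(S)\,\EE\big[e^{-sV_S}\,\big|\,J(S)=1\big]\geq\Psi(s)\,\lambda e^{-s(\lambda+\delta)/\lambda}\,,
\end{align*}
since $\sum_S\EE[J(S)V_S]=\lambda+\delta$. Integrating proves (\ref{eq:laplace}).

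The bound on $\PP(W=0)$ follows on letting $s\to\infty$. For the last bound, note that the exponent in (\ref{eq:laplace}) is at most $-s\lambda+s^2(\lambda+\delta)/2$, and use Markov's inequality with $s=t/(\lambda+\delta)$.
\end{proof}

The overlap term can be estimated from the marginals of $X$. By (\ref{eq:mono}), $q_i(S')\leq\pi(\{i\})$, and so
\begin{equation}\label{eq:eta}
\delta\leq\eta\lambda\,,\qquad\text{where}\quad\eta=\max_{S\in\FF}\sum_{S':S'\sim S}\ \prod_{i\in S'\setminus S}\pi(\{i\})\,.
\end{equation}
Thus $\PP(W=0)\leq e^{-\lambda/(1+\eta)}$. When $\eta$ is small we recover the Poisson exponent $\lambda$, however strong the repulsion within each pattern.

\begin{example}
Let $\gamma_N$ be the smallest gap between the eigenangles of a Haar distributed $N\times N$ unitary matrix, where $N\geq2$. For $0<s<\pi$, the expected number of pairs of eigenangles at distance less than $s$ is
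$$
\lambda_N(s)=\frac1{2\pi}\int_0^s\left(N^2-\frac{\sin^2(N\theta/2)}{\sin^2(\theta/2)}\right)d\theta\,.
$$
We claim that
\begin{equation}\label{eq:cue}
\PP(\gamma_N\geq s)\leq\exp\left\{-\frac{\lambda_N(s)}{1+2Ns/\pi}\right\}\,.
\end{equation}
To see this, let $X$ be a set of $N$ of the $M$th roots of unity, chosen with probability proportional to $\prod_{a<b}|z_a-z_b|^2$. This is the determinantal measure of the projection onto $N$ consecutive Fourier modes, and each of its marginals is $N/M$. Let $\FF$ consist of the pairs at angular distance less than $s$. Each point lies in at most $Ms/\pi$ such pairs, so $\eta\leq2Ns/\pi$. As $M\to\infty$, convergence of Riemann sums shows that $X$ converges in law to the set of eigenvalues and that $\lambda\to\lambda_N(s)$. This proves (\ref{eq:cue}).

The integrand above equals $\sum_{j,k=1}^N(1-\cos((j-k)\theta))$. It follows that
$$
\PP(\gamma_N\geq s)\leq\exp\left\{-(1-o(1))\frac{N^4s^3}{72\pi}\right\}
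$$
whenever $N\to\infty$ and $Ns\to0$. The constant $72\pi$ is that of the limit law for $s$ of order $N^{-4/3}$; see Ben Arous and Bourgade \cite{bb13}. Our bound keeps this constant at every scale below the mean spacing. Independent points would have order $N^2s$ close pairs, so it is essential here that the comparison preserves the mean.
\end{example}

\subsection{Applications to random spanning trees}

For subgraphs of bounded degree, a union of random spanning trees does at least as well as bond percolation.

\begin{crllr}\label{cor:trees}
Let $\Gamma$ be a finite connected simple graph with edge set $E$ and maximum degree $d$. Let $\FF$ be any family of subgraphs of $\Gamma$ of maximum degree at most $D$, regarded as edge sets. If $Y$ is the union of $(D+1)k$ independent uniform spanning trees of $\Gamma$, then
$$
\PP\big(Y\in\up{\FF}\big)\geq\PP\big(T_pE\in\up{\FF}\big)\,,\qquad p=1-(1-1/d)^k\,.
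$$
\end{crllr}
\begin{proof}
Let $X$ be the set of pairs $(e,j)$ such that $e$ lies in the $j$th tree. Then $X$ is strongly Rayleigh. Divide the trees into $D+1$ groups of size $k$. For each $H\in\FF$, use Vizing's theorem to fix a proper edge colouring $c_H$ with $D+1$ colours. A \emph{lift} of $H$ assigns to each $e\in H$ one tree from group $c_H(e)$.

In a lift, the edges assigned to any one tree form a matching. Suppose that $A\cup\{e\}$ is a matching with $e\notin A$. Given that a uniform spanning tree contains $A$, it contains $e$ with probability equal to the effective resistance across $e$ in $\Gamma/A$; see \cite[Chapter 4]{lp16}. An endpoint of $e$ has degree at most $d$ in $\Gamma/A$, so this resistance is at least $1/d$.

We may therefore apply Corollary \ref{cor:perc} to the family of lifts, with $u=1/d$. This gives
$$
\PP\big(Y\in\up{\FF}\big)\geq\PP\big(\text{some }H\in\FF\text{ has }Z_{e,c_H(e)}=1\text{ for all }e\in H\big)\,,
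$$
where the $Z_{e,c}$ are independent Bernoulli variables with mean $p$.

Following McDiarmid \cite{m80}, we now replace $Z_{e,1},\ldots,Z_{e,D+1}$ by a single common Bernoulli variable with mean $p$, one edge at a time. Given the variables at the other edges, either the event is already decided, or it occurs precisely when $Z_{e,c}=1$ for some $c$ in a certain non-empty set. No replacement increases its probability, and the result follows.
\end{proof}

For example, the threshold for the square of a Hamilton cycle in $G(N,p)$ has order $N^{-1/2}$ \cite{knp21}. Hence, for a large constant $C$, the union of $C\sqrt N$ uniform spanning trees of the complete graph contains such a square with high probability. This order is correct: the expected number of copies in a union of $m$ trees is at most $N!\,(2m/N)^{2N}\leq(4m^2/N)^N$.

\subsection{Proof of Theorem \ref{thm:order}}\label{subsec:proof}

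Take the $U_i$ independent of $X$. For $0\leq k\leq n$, define the random vector $I^{(k)}\in\{0,1\}^m$ by
$$
I^{(k)}_j=I(S_j\cap[k])\prod_{i\in S_j,\,i>k}\mathbf{1}\{U_i\leq q_i(S_j)\}\,.
$$
Then $I^{(n)}_j=I(S_j)$ and $I^{(0)}_j=J(S_j)$. It suffices to show that
\begin{equation}\label{eq:step}
\EE\phi(I^{(k)})\leq\EE\phi(I^{(k-1)})\,,\qquad k=1,\ldots,n\,.
\end{equation}

Fix $k$ and condition on $U_{k+1},\ldots,U_n$. Call $j$ \emph{live} if $U_i\leq q_i(S_j)$ for all $i\in S_j$ with $i>k$. Put $A_j=S_j\cap[k-1]$. Relabel the patterns so that the live indices $j$ with $k\in S_j$ are $1,\ldots,r$, and so that the numbers
$$
a_j=q_k(S_j)=\pi(k\,|\,A_j)\,,\qquad j=1,\ldots,r\,,
$$
satisfy $a_1\geq\cdots\geq a_r$.

Let $V_0$ be the vector whose $j$th coordinate is $I(A_j)$ if $j$ is live and $k\notin S_j$, and is zero otherwise. For $j=1,\ldots,r$, define
$$
V_j=V_{j-1}+I(A_j)e_j\,,\qquad g_j=\phi(V_{j-1}+e_j)-\phi(V_{j-1})\,.
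$$
The vector $V_{j-1}$ is an increasing function of $X\cap[k-1]$, and its $j$th coordinate is zero. By supermodularity, $g_j$ is also an increasing function of $X\cap[k-1]$. Moreover,
$$
\phi(V_j)-\phi(V_{j-1})=I(A_j)g_j\,.
$$

The vector $I^{(k)}$ equals $V_r$ if $k\in X$, and equals $V_0$ otherwise. Hence
\begin{equation}\label{eq:true}
\EE\phi(I^{(k)})=\EE\phi(V_0)+\sum_{j=1}^r\EE\big[I(A_j\cup\{k\})\,g_j\big]\,.
\end{equation}
Since the $a_j$ are decreasing, $I^{(k-1)}=V_M$, where $M$ is the number of $j\leq r$ with $U_k\leq a_j$. This $M$ is independent of $X$, and $\PP(M\geq j)=a_j$. Hence
\begin{equation}\label{eq:model}
\EE\phi(I^{(k-1)})=\EE\phi(V_0)+\sum_{j=1}^r\pi(k\,|\,A_j)\,\EE\big[I(A_j)\,g_j\big]\,.
\end{equation}
By (\ref{eq:nd2}), each term of (\ref{eq:true}) is at most the corresponding term of (\ref{eq:model}). Removing the conditioning gives (\ref{eq:step}), and completes the proof.\qed

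\subsection{Remarks on earlier comparison theorems}

When all patterns are singletons, Theorem \ref{thm:order} is the supermodular comparison with independent variables, proved under negative association by Christofides and Vaggelatou \cite{cv04}. Corollary \ref{cor:cx} then reduces to the inequality of Shao \cite{s00}. Those proofs, like McDiarmid's \cite{m80}, replace one coordinate at a time. The new point here is that the replacement depends on the pattern. Applied to a pattern count, the earlier orderings give only an increasing convex comparison with a variable whose mean is generally larger, and this says nothing about the lower tail.

Some assumption on the conditioned laws of $X$ is necessary. Order the ground set so that $A$ comes first, and apply the conclusion of Theorem \ref{thm:order} to $\phi(x_1,x_2)=x_1x_2$ with the patterns $A\cup\{i\}$ and $A\cup\{j\}$. We find that $i$ and $j$ must be negatively correlated given $A\subseteq X$.

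The same choice of $\phi$ shows that $\delta\geq\sum_{S\sim S'}\pi(S\cup S')$. We do not claim Corollary \ref{cor:janson} with this smaller quantity in place of $\delta$.

\section{Thresholds and expectation thresholds}\label{sec:kk}

The bounds of Section \ref{sec:order} involve an ordering of the ground set. In this section we obtain a criterion for the occurrence of a pattern which involves only the inclusion probabilities, and which is necessary as well as sufficient up to a logarithmic factor.

For a family $\FF$ and $q\geq0$, define the cost
$$
c_q(\FF)=\min\Big\{\sum_{G\in\GG}q^{|G|}\pi(G)\ :\ \GG\text{ covers }\FF\Big\}\,.
$$
This is increasing in $q$, and is increasing and subadditive in $\FF$. For $q\leq1$, the sum is the expected number of members of $\GG$ contained in $T_qX$, so that $\PP(T_qX\in\up{\FF})\leq c_q(\FF)$. If $\emptyset\notin\FF$, the threshold and the expectation threshold of $\FF$ are
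\begin{align*}
p_c(\FF)&=\sup\big\{p\in[0,1]:\PP(T_pX\in\up{\FF})\leq1/2\big\}\,,\\
q_c(\FF)&=\sup\big\{q\in[0,1]:c_q(\FF)\leq1/2\big\}\,.
\end{align*}
Thus $q_c(\FF)\leq p_c(\FF)$. Our main result reverses this inequality. It is proved in Section \ref{subsec:kkproof}.

\begin{thrm}\label{thm:kk}
There is an absolute constant $K$ with the following property. Suppose that $X$ is strongly Rayleigh, or that $X$ satisfies (\ref{eq:nd}) and has constant cardinality. Let $\FF$ be a family of non-empty sets of size at most $\ell$, where $\ell\geq1$, and let $p\in(0,1]$ and $\epsilon\in(0,1/2]$. If $\PP(T_pX\in\up{\FF})\leq1-\epsilon$, then
$$
c_q(\FF)\leq\frac12\qquad\text{for}\quad q=\frac{p}{K\log_2(\ell/\epsilon)}\,.
$$
In particular,
$$
q_c(\FF)\leq p_c(\FF)\leq Kq_c(\FF)\log_2(2\ell)\,.
$$
\end{thrm}

We may take $K=32K_0$, with $K_0$ as in Lemma \ref{lem:pp}. The case $X=[n]$ is the Park--Pham theorem, in which the logarithm is known to be necessary \cite{kk07}. The case $p=1$ is a statement about $X$ itself: whenever $X$ avoids an increasing property with probability at least $\epsilon$, this has a first moment explanation after thinning by a logarithmic factor.

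\subsection{Applications to spread measures}

Expectation thresholds are usually bounded by exhibiting a spread measure. The next result extends the theorem of Frankston et al.\ \cite{fknp21}.

\begin{crllr}\label{cor:spread}
Let $X$, $\FF$ and $\epsilon$ be as in Theorem \ref{thm:kk}, and let $q>0$. Suppose that a random member $S$ of $\FF$ satisfies
\begin{equation}\label{eq:spread}
\PP(A\subseteq S)\leq q^{|A|}\pi(A)\qquad\text{for all }A\subseteq[n]\,.
\end{equation}
If $Kq\log_2(\ell/\epsilon)\leq p\leq1$, then $\PP(T_pX\in\up{\FF})>1-\epsilon$.
\end{crllr}
\begin{proof}
If $\GG$ covers $\FF$, then $1\leq\sum_{G\in\GG}\PP(G\subseteq S)$. So (\ref{eq:spread}) gives $c_q(\FF)\geq1$, and Theorem \ref{thm:kk} applies.
\end{proof}

For a determinantal measure, $\pi(A)$ is the principal minor of the kernel indexed by $A$, and thinning multiplies the kernel by $p$.

In the presence of symmetry the criterion becomes explicit, as was observed for $G(N,p)$ by Mossel et al.\ \cite{mnsz22}. Suppose that the law of $X$ is invariant under a group of permutations of $[n]$, and call the images of a set its \emph{copies}. Let $\lambda(A)$ be the expected number of copies of $A$ in $X$, and let $N(A,H)$ be the number of copies of $A$ in $H$. For a non-empty $H$ with $\pi(H)>0$, put
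$$
q_H=\max_{\emptyset\neq A\subseteq H}\left(\frac{N(A,H)}{\lambda(A)}\right)^{1/|A|}\,.
$$

\begin{crllr}\label{cor:sym}
Let $X$ be as in Theorem \ref{thm:kk} and invariant as above. If $\FF$ is the family of copies of $H$, then
$$
\min\{1,q_H/2\}\leq p_c(\FF)\leq Kq_H\log_2(2|H|)\,.
$$
\end{crllr}
\begin{proof}
Let $A\subseteq H$ be non-empty. It has $\lambda(A)/\pi(A)$ copies in all. A uniformly chosen copy of $H$ contains any given one of them with probability $N(A,H)\pi(A)/\lambda(A)\leq q_H^{|A|}\pi(A)$. It contains no non-empty set which is not a copy of such an $A$. So (\ref{eq:spread}) holds with $q=q_H$, and the upper bound follows from Corollary \ref{cor:spread} with $\epsilon=1/2$.

For the lower bound, let $A$ attain the maximum defining $q_H$. Markov's inequality gives
$$
\PP\big(T_pX\in\up{\FF}\big)\leq\frac{p^{|A|}\lambda(A)}{N(A,H)}=\left(\frac{p}{q_H}\right)^{|A|}\,,
$$
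which is at most $1/2$ when $p\leq q_H/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kk}}\label{subsec:kkproof}

We first combine Corollary \ref{cor:hit} with Lemma \ref{lem:pp} to find a cover in the product model. In that model a subset $G$ of a pattern $S$ is charged $\prod_{i\in G}q_i(S)$. This may be far smaller than $\pi(G)$, because the elements of $G$ can be repelled by elements of $S\setminus G$. The remainder of the proof removes this discrepancy. We show that strongly repelling a given element is itself an unlikely increasing property, so that it too has a cheap cover, and we iterate.

A \emph{marked set} is a pair $(G,u)$, where $G\subseteq[n]$ and $u=(u_i)_{i\in G}$ is a vector of positive numbers.

\begin{lmm}\label{lem:cover}
Let $X$ satisfy (\ref{eq:nd}), and let $\FF$ be a family of sets $S$ with $|S|\leq\ell$ and $\pi(S)>0$. Suppose that $\PP(T_pX\in\up{\FF})\leq1-\epsilon$, where $p\in(0,1]$ and $\epsilon\in(0,1/2]$. Put $\theta=p/(4K_0\log_2(\ell/\epsilon))$. Then there is a finite collection $\mathcal{M}$ of non-empty marked sets such that
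\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item for each $S\in\FF$ there is $(G,u)\in\mathcal{M}$ with $G\subseteq S$ and $q_i(S)\leq u_i$ for all $i\in G$;
\item $\sum_{(G,u)\in\mathcal{M}}\prod_{i\in G}(\theta u_i)\leq1/2$.
\end{enumerate}
\end{lmm}
\begin{proof}
For $S\in\FF$ and $i\in S$, define the level $k(i,S)$ to be the integer $k\geq0$ with $2^{-k-1}<q_i(S)\leq2^{-k}$. Let $\kappa$ be an upper bound for all the levels. We use the standard device of splitting elements into copies (compare \cite{pv24}). Put
$$
\Omega=\big\{(i,k,c):i\in[n],\ 0\leq k\leq\kappa,\ 1\leq c\leq2^{\kappa-k}\big\}\,,\qquad r=p\,2^{-\kappa-2}\,.
$$
A \emph{lift} of $S\in\FF$ is a subset of $\Omega$ of the form $\{(i,k(i,S),c_i):i\in S\}$. Let $\FF'$ be the family of all lifts.

Let $L_i$ be the largest $k$ such that $T_r\Omega$ contains some $(i,k,c)$, with $L_i=-1$ if there is none. The $L_i$ are independent, and for $k\geq0$
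$$
\PP(L_i\geq k)\leq\sum_{j\geq k}2^{\kappa-j}r=p\,2^{-k-1}\,.
$$
We may therefore couple them with the $U_i$ so that $L_i\geq k$ implies $U_i\leq p\,2^{-k-1}$. If $T_r\Omega$ contains a lift of $S$, then $U_i\leq p\,q_i(S)$ for every $i\in S$. By Corollary \ref{cor:hit},
$$
\PP\big(T_r\Omega\in\up{\FF'}\big)\leq\PP\big(T_pX\in\up{\FF}\big)\leq1-\epsilon\,.
$$
Since $r/(K_0\log_2(\ell/\epsilon))=\theta2^{-\kappa}$, Lemma \ref{lem:pp} gives a cover $\GG'$ of $\FF'$ with
\begin{equation}\label{eq:liftcover}
\sum_{G'\in\GG'}(\theta2^{-\kappa})^{|G'|}\leq\frac12\,.
\end{equation}
Its members are non-empty by (\ref{eq:liftcover}). We may assume that each of them is contained in a lift, and so has at most one element with any given first coordinate.

For each $(i,k)$, choose $c(i,k)$ independently and uniformly from $\{1,\ldots,2^{\kappa-k}\}$. Retain those $G'\in\GG'$ whose elements all have the form $(i,k,c(i,k))$. To a retained set $G'=\{(i,k_i,c(i,k_i)):i\in G\}$ associate the marked set $(G,u)$ with $u_i=2^{-k_i}$, and let $\mathcal{M}$ consist of these marked sets.

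Property (a) holds for every choice of the $c(i,k)$, because the lift of $S$ which uses the chosen copies contains a member of $\GG'$, and that member is retained. A given $G'$ is retained with probability $\prod_{i\in G}2^{k_i-\kappa}$. So the expectation of the sum in (b) is the left-hand side of (\ref{eq:liftcover}), and (b) holds for some choice.
\end{proof}

The next lemma is the only place where constant cardinality is used.

\begin{lmm}\label{lem:repel}
Let $X$ satisfy (\ref{eq:nd}) and have constant cardinality, and let $\pi(\{i\})>0$. Let $\mathcal{B}$ be a family of sets $B$ such that $i\notin B$ and $\pi(i\,|\,B)\leq\pi(\{i\})/2$. Then $\PP(T_pX\in\up{\mathcal{B}})\leq2p$ for all $p\in(0,1)$.
\end{lmm}
\begin{proof}
Suppose that $|X|=N$. Then $\PP(T_pX=A\,|\,X)=p^{|A|}(1-p)^{N-|A|}I(A)$. Conditioning $X$ on $T_pX=A$ is therefore the same as conditioning it on $A\subseteq X$, and so
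$$
(1-p)\,\pi(\{i\})=\PP(i\in X\setminus T_pX)=\EE\big[\pi(i\,|\,T_pX)\,\mathbf{1}\{i\notin T_pX\}\big]\,.
$$
By (\ref{eq:mono}), the random variable in this expectation is always at most $\pi(\{i\})$, and is at most $\pi(\{i\})/2$ when $T_pX\in\up{\mathcal{B}}$. Hence $1-p\leq1-\PP(T_pX\in\up{\mathcal{B}})/2$.
\end{proof}

We can now pass from marked sets to true inclusion probabilities. For $R\subseteq[n]$ and a marked set $(G,u)$ with $G\cap R=\emptyset$, let $\SSS(R,G,u)$ be the family of all $S$ such that $|S|\leq\ell$, $\pi(S)>0$, $R\cup G\subseteq S$ and
$$
\pi(i\,|\,R\cup S_{<i})\leq u_i\qquad\text{for all }i\in G\,.
$$

\begin{lmm}\label{lem:convert}
Let $X$ satisfy (\ref{eq:nd}) and have constant cardinality. If $0<q\leq1/(32K_0\log_2(2\ell))$, then
\begin{equation}\label{eq:convert}
c_q\big(\SSS(R,G,u)\big)\leq q^{|R|}\pi(R)\prod_{i\in G}(2qu_i)\,.
\end{equation}
\end{lmm}
\begin{proof}
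We use downward induction on $2|R|+|G|$. There is nothing to prove if $\SSS(R,G,u)$ is empty, as it is when $2|R|+|G|>2\ell$. So assume that it is non-empty, and hence that $\pi(R)>0$. If $G=\emptyset$, then $\{R\}$ is a cover and (\ref{eq:convert}) holds. Otherwise let $i$ be the smallest element of $G$.

\smallskip
\noindent\emph{Case 1: $\pi(i\,|\,R)\leq2u_i$.} For $S\in\SSS(R,G,u)$ and $j\in G\setminus\{i\}$, the set $S_{<j}$ already contains $i$. Hence, restricting $u$ to $G\setminus\{i\}$,
$$
\SSS(R,G,u)\subseteq\SSS\big(R\cup\{i\},G\setminus\{i\},u\big)\,.
$$
The induction parameter has increased by one. By the induction hypothesis, the cost of the larger family is at most
$$
q^{|R|+1}\pi(R)\,\pi(i\,|\,R)\prod_{j\in G\setminus\{i\}}(2qu_j)\,,
$$
which gives (\ref{eq:convert}).

\smallskip
\noindent\emph{Case 2: $\pi(i\,|\,R)>2u_i$.} Let $X^R$ have the law of $X\setminus R$ given $R\subseteq X$, on the ground set $[n]\setminus R$ with the induced order. Then $X^R$ satisfies (\ref{eq:nd}) and has constant cardinality. Its conditional inclusion probabilities are $\pi^R(j\,|\,A)=\pi(j\,|\,R\cup A)$. Consider the family
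$$
\mathcal{B}=\big\{S_{<i}\setminus R:S\in\SSS(R,G,u)\big\}\,.
$$
Each $B\in\mathcal{B}$ has $|B|\leq\ell$, $\pi^R(B)>0$ and
$$
\pi^R(i\,|\,B)\leq u_i<\tfrac12\pi^R(\{i\})\,.
$$
Lemma \ref{lem:repel} gives $\PP(T_{1/4}X^R\in\up{\mathcal{B}})\leq1/2$.

We may therefore apply Lemma \ref{lem:cover} to $X^R$ and $\mathcal{B}$, with $p=1/4$ and $\epsilon=1/2$. Here $\theta=1/(16K_0\log_2(2\ell))\geq2q$. We obtain a collection $\mathcal{M}$ of non-empty marked sets $(H,v)$ with
\begin{equation}\label{eq:branch}
\sum_{(H,v)\in\mathcal{M}}\ \prod_{j\in H}(2qv_j)\leq\frac12\,.
\end{equation}
After discarding any $H$ which is contained in no member of $\mathcal{B}$, we have $H\subseteq[i-1]\setminus R$. In particular, $H$ is disjoint from $R\cup G$.

Let $S\in\SSS(R,G,u)$ and $B=S_{<i}\setminus R$. By part (a) of Lemma \ref{lem:cover}, there is $(H,v)\in\mathcal{M}$ with $H\subseteq B$ and
$$
\pi(j\,|\,R\cup S_{<j})=\pi^R(j\,|\,B_{<j})\leq v_j\qquad\text{for all }j\in H\,.
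$$
This shows that
$$
\SSS(R,G,u)\subseteq\bigcup_{(H,v)\in\mathcal{M}}\SSS\big(R,H\cup G,(v,u)\big)\,.
$$
Since each $H$ is non-empty, the induction hypothesis applies to every family on the right. Subadditivity of $c_q$ and (\ref{eq:branch}) now give (\ref{eq:convert}).
\end{proof}

It remains to assemble these lemmas. Suppose first that $X$ satisfies (\ref{eq:nd}) and has constant cardinality. Let
$$
q=\frac{p}{32K_0\log_2(\ell/\epsilon)}\,.
$$
As $p\leq1$ and $\epsilon\leq1/2$, this $q$ is admissible in Lemma \ref{lem:convert}. Members of $\FF$ with $\pi(S)=0$ cover themselves at no cost, so we may discard them. Lemma \ref{lem:cover}, in which $\theta\geq2q$, then gives a collection $\mathcal{M}$ such that $\FF\subseteq\bigcup_{(G,u)\in\mathcal{M}}\SSS(\emptyset,G,u)$. By Lemma \ref{lem:convert},
$$
c_q(\FF)\leq\sum_{(G,u)\in\mathcal{M}}\ \prod_{i\in G}(2qu_i)\leq\frac12\,.
$$

Now let $X$ be strongly Rayleigh. Form $\widehat X$ by adding to $X$ a uniformly chosen subset of $\{n+1,\ldots,2n\}$ of size $n-|X|$. This is the symmetric homogenization of $X$, and it is strongly Rayleigh by \cite[Theorem 4.2]{bbl09}. It has constant cardinality $n$, and $\widehat X\cap[n]=X$. Neither $\PP(T_pX\in\up{\FF})$ nor $c_q(\FF)$ changes when $X$ is replaced by $\widehat X$, so the previous case applies.

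Finally, taking $\epsilon=1/2$ and letting $p$ increase to $p_c(\FF)$ gives $p_c(\FF)\leq Kq_c(\FF)\log_2(2\ell)$. This completes the proof of Theorem \ref{thm:kk}.\qed

\subsection{Remarks on the assumptions}

The Park--Pham theorem was extended to product measures with unequal marginals by Park and Vondr\'ak \cite{pv24}; see also \cite{dg26}. Such measures are strongly Rayleigh, and for them $q_i(S)$ does not depend on $S$. The need for Lemmas \ref{lem:repel} and \ref{lem:convert} arises only under dependence.

The last part of the proof shows that Theorem \ref{thm:kk} holds for any restriction of a constant-cardinality set satisfying (\ref{eq:nd}) to a subset of its coordinates. We do not know whether (\ref{eq:nd}) alone is sufficient.

\end{document}
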